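\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Up}{\Upsilon}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rho}{\mathsf{P}}

\begin{document}

\title[A short proof of the gap theorem for Einstein scales]{A short proof of the gap theorem for almost Einstein scales and normal conformal Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\v{S}ilhan and Gregorovi\v{c} found, in every signature, the largest possible numbers of independent almost Einstein scales and normal conformal Killing fields on a connected manifold which is not conformally flat. We give an elementary proof of their theorem. At any point where the Weyl tensor is nonzero and has kernel $K$, a count of first jets bounds these numbers by $1+\dim K$ and $\dim K+\dim\La^2K$. The second count rests on one identity for the Lie derivative of the Weyl tensor. Ricci-flat direct products attain both bounds.
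\end{abstract}

\maketitle

\section{Introduction}

Let $(M,[g])$ be a connected conformal manifold of dimension $n\ge3$ and signature $(p,q)$, $p\le q$. The description of the Einstein metrics in $[g]$ goes back to Brinkmann \cite{Brinkmann} and is a linear problem. Indeed, $\si^{-2}g$ is Einstein exactly when
\begin{equation}\label{aE}
\na_a\na_b\si+\Rho_{ab}\si+\rho\,g_{ab}=0
\end{equation}
for some function $\rho$, where $\Rho_{ab}$ is the Schouten tensor \cite{BEG}. An \emph{almost Einstein scale} is any solution $\si$ of \eqref{aE}, zeros being allowed. A \emph{conformal Killing field} is a vector field $k$ with
\begin{equation}\label{cK}
\na_{(a}k_{b)}=\la\,g_{ab}
\end{equation}
for some function $\la$. As in \cite{SG}, we call $k$ \emph{normal} if $W_{abcd}k^d=0$ when $n\ge4$, and if $Y_{cab}k^b=0$ when $n=3$. Here $W$ and $Y$ are the Weyl and Cotton tensors. We write $d_{aE}$ and $d_{ncK}$ for the dimensions of the spaces of almost Einstein scales and of normal conformal Killing fields.

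Flat space has $d_{aE}=n+2$ and $d_{ncK}=\binom{n+2}{2}$. Curvature forces a drop in both numbers, as it does for the dimensions of symmetry algebras \cite{KT}. Evtushik, Kiosak and Mike\v{s} \cite{EKM} found that the largest value of $d_{aE}$ on conformally non-flat pseudo-Riemannian manifolds is $n-1$. The complete answer, for both numbers and each signature, is due to \v{S}ilhan and Gregorovi\v{c} \cite{SG}.

\begin{theorem}\label{main}
Suppose that $(M,[g])$ is not locally conformally flat. For $n\ge4$ we have
\begin{enumerate}
\item $d_{aE}\le n-3$ and $d_{ncK}\le\frac{(n-4)(n-3)}{2}$ if $p=0$,
\item $d_{aE}\le n-2$ and $d_{ncK}\le\frac{(n-3)(n-2)}{2}$ if $p=1$,
\item $d_{aE}\le n-1$ and $d_{ncK}\le\frac{(n-2)(n-1)}{2}$ if $p\ge2$.
\end{enumerate}
For $n=3$ we have $d_{aE}=0$ and $d_{ncK}\le p$. In every signature there is a conformally non-flat manifold which attains both bounds.
\end{theorem}

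In \cite[Theorem 1.1]{SG} the formulas (1)--(3) are stated for all $n\ge3$. In signature $(0,3)$ this agrees with the statement above. In signature $(1,2)$ it needs a correction: the sharp values are $d_{aE}=0$ and $d_{ncK}=1$, as is already observed in \cite[Section 2.3]{SG}, while formula (2) would give $1$ and $0$. For this reason we list dimension three separately.

\vspace{1ex}

Our aim is a simpler proof. The upper bounds in \cite[Section 3]{SG} start from an estimate of $\dim\ker W$, derived from an Edgar--H\"oglund identity \cite{EH}. The passage to $d_{aE}$ and $d_{ncK}$ then uses the pairing of Einstein scales, a BGG equation for wedge products of normal fields, the polynomiality of normal solutions in normal coordinates \cite{CGH}, the exclusion of certain essential fields, and the choice of a generic point.

We keep from \cite{SG} the idea that $\ker W$ governs the answer, but we use none of these tools. The main observation is that, wherever $W\ne0$, a normal conformal Killing field satisfies
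\begin{equation}\label{key}
\la=\theta_ak^a
\end{equation}
for a smooth local $1$-form $\theta$. This follows from $\cL_kW=2\la W$ and the Leibniz rule. At a zero of $k$, it makes $\na k$ skew, and it forces $k$ to vanish identically if $\na k$ vanishes there too. The bound on $d_{ncK}$ can then be read off at any one point where $W\neq0$. Counting jets at a point of nonzero curvature is a familiar method, developed for symmetries by Kruglikov and The \cite{KT,KTjet}. Our contribution is the use of \eqref{key}, which makes this count sharp for normal fields.

Section \ref{conf} derives the classical facts we need and settles $n=3$. Section \ref{upper} proves the upper bounds for $n\ge4$, and Section \ref{examples} shows that they are attained. The proof assumes only the standard properties of $W$, $Y$ and $\Rho$ listed in Section \ref{notation}.

\section{Conformal geometry}\label{conf}

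\subsection{Notation and conventions}\label{notation}
We fix a metric $g$ in the conformal class, with Levi-Civita connection $\na$, and use it to raise and lower indices. The letters $a,\dots,e$ are abstract indices. Our curvature conventions are $[\na_a,\na_b]v^c=R_{ab}{}^c{}_dv^d$ and
\begin{equation}\label{split}
R_{abcd}=W_{abcd}+2g_{c[a}\Rho_{b]d}+2g_{d[b}\Rho_{a]c},\qquad Y_{cab}=2\na_{[a}\Rho_{b]c}.
\end{equation}
The tensors $W$ and $Y$ are trace-free, $W$ has the symmetries of $R$, and $Y_{[cab]}=0$. For $n\ge4$, local conformal flatness is equivalent to $W=0$. For $n=3$ we always have $W=0$, and it is equivalent to $Y=0$. If $\hat g=e^{2\omega}g$ and $\Up=d\omega$, then
\begin{equation}\label{trans}
\begin{gathered}
\widehat\na_av^c=\na_av^c+(\Up_a\delta_b^c+\Up_b\delta_a^c-\Up^cg_{ab})v^b,\\
\widehat\Rho_{ab}=\Rho_{ab}-\na_a\Up_b+\Up_a\Up_b-\tfrac12\Up^c\Up_c\,g_{ab},\qquad
\widehat W_{abcd}=e^{2\omega}W_{abcd}.
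\end{gathered}
\end{equation}

\subsection{Prolongation of the two equations}
The following facts are classical; see \cite{BEG,GN} for (a) and \cite{Geroch} for the idea of (b).

\begin{proposition}\label{prolong}
{\rm(a)} An almost Einstein scale $\si$ satisfies
\begin{equation}\label{intaE}
W_{abcd}\na^d\si+Y_{cab}\,\si=0.
\end{equation}
If $\si$, $\na\si$ and $\rho$ vanish at one point, then $\si=0$.

{\rm(b)} A conformal Killing field $k$ satisfies
\begin{equation}\label{intcK}
\cL_kW_{abcd}=2\la W_{abcd}.
\end{equation}
If $k$, $\na k$ and $\na\la$ vanish at one point, then $k=0$.
\end{proposition}

\begin{proof}
(a) Compute $[\na_a,\na_b]\na_c\si$ once from \eqref{aE} and once from \eqref{split}. The comparison gives
$$
W_{abcd}\na^d\si+Y_{cab}\,\si=2g_{c[a}\bigl(\na_{b]}\rho-\Rho_{b]d}\na^d\si\bigr).
$$
The left side is trace-free, so contraction with $g^{ca}$ yields $\na_b\rho=\Rho_{bd}\na^d\si$, and \eqref{intaE} follows. Together with \eqref{aE}, this shows that $(\si,\na\si,\rho)$ solves a homogeneous linear ODE along every curve. As $M$ is connected, the second claim follows.

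(b) The local flow of $k$ satisfies $\phi_t^*g=e^{2\omega_t}g$ with $\omega_0=0$ and $\dot\omega_0=\la$. Differentiating \eqref{trans} at $t=0$, we obtain \eqref{intcK} and
$$
\na_a\na_bk^c+k^dR_{da}{}^c{}_b=\delta_b^c\na_a\la+\delta_a^c\na_b\la-g_{ab}\na^c\la,
\qquad \cL_k\Rho_{ab}=-\na_a\na_b\la.
$$
Since $\cL_k\Rho$ is linear in $k$ and $\na k$, the triple $(k,\na k,\na\la)$ also solves a homogeneous linear ODE along every curve.
\end{proof}

In particular, a solution of \eqref{aE} or \eqref{cK} which vanishes on a nonempty open set is zero.

\subsection{Plane-fronted waves and dimension three}\label{three}
Our indefinite examples come from pp-waves
\begin{equation}\label{pp}
2\,dt\,dz+H\,dt^2+h.
\end{equation}
Here $h=h_{ij}dx^idx^j$ is a metric with constant coefficients and $H$ depends only on the coordinates $x^i$. Up to symmetries, the only Christoffel symbols and curvature components which can be nonzero are
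\begin{equation}\label{ppcurv}
\Gamma^i_{tt}=-\tfrac12h^{ij}\partial_jH,\quad
\Gamma^z_{ti}=\tfrac12\partial_iH,\quad
R_{itjt}=-\tfrac12\partial_i\partial_jH,\quad
\Ric_{tt}=-\tfrac12h^{ij}\partial_i\partial_jH.
\end{equation}
Thus $dt$ and its dual vector field $\partial_z$ are parallel.

\begin{proof}[Proof of Theorem \ref{main} for $n=3$]
Let $V$ be a nonempty open set on which $Y$ has no zeros. By \eqref{intaE}, every almost Einstein scale vanishes on $V$. Hence $d_{aE}=0$.

Let $p=0$, and suppose that $Y_{cab}v^b=0$ for a unit vector $v$ at a point of $V$. In an orthonormal basis with $e_3=v$, only the components $Y_{i12}=-Y_{i21}$ can be nonzero. But $Y_{112}=Y_{212}=0$ because $Y$ is trace-free, and $Y_{312}=0$ because $Y_{[cab]}=0$. This contradiction shows that normal fields vanish on $V$. So $d_{ncK}=0$, and any conformally non-flat metric attains both bounds.

Let $p=1$, and let $k\ne0$ and $k'$ be normal conformal Killing fields. Shrink $V$ so that it is connected and contains no zero of $k$. A nonzero $2$-form in dimension three has a one-dimensional kernel, so $k'=fk$ on $V$ for a smooth function $f$. By \eqref{cK}, the tensor $k_{(a}\na_{b)}f$ is a multiple of $g_{ab}$. Its rank is at most two, so it vanishes. Thus $f$ is a constant, $k'=fk$ on all of $M$, and $d_{ncK}\le1$.

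For equality we use the example from \cite{3dim} quoted in \cite{SG}, namely \eqref{pp} with $h=dx^2$ and $H=x^3$. Here $\Rho=\Ric=-3x\,dt^2$, so $Y$ is a nonzero multiple of $dt\otimes(dx\wedge dt)$. The parallel field $\partial_z$ is therefore normal.
\end{proof}

\section{The upper bounds from a single point}\label{upper}

In this section $n\ge4$. We fix any point $x\in M$ at which $W\ne0$ and put
$$
K=\{v\in T_xM\mid W_{abcd}v^d=0\},\qquad r=n-4+\min(p,2).
$$
By the symmetries of $W$, a vector in $K$ annihilates $W$ in each of its four slots. The bounds (1)--(3) of Theorem \ref{main} read $d_{aE}\le r+1$ and $d_{ncK}\le r+\binom r2$.

We begin with the algebraic estimate \cite[Theorem 3.1]{SG}, which we prove directly from the trace condition.

\begin{proposition}\label{kernel}
We have $\dim K\le r$.
\end{proposition}

\begin{proof}
With all indices raised, $W$ lies in the fourth tensor power of $K^\perp$, a space of dimension $m=n-\dim K$. Choose an orthogonal basis $e_1,\dots,e_m$ of $K^\perp$ with $\ep_i=g(e_i,e_i)\in\{0,\pm1\}$, and write $W=\sum w_{ijkl}\,e_i\otimes e_j\otimes e_k\otimes e_l$. Since $W$ is trace-free,
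\begin{equation}\label{trace}
\sum_i\ep_i\,w_{ijil}=0\qquad\text{for all }j,l.
\end{equation}
Skew-symmetry gives $m\ge2$. If $m=2$, then $w_{1212}\ne0$, so \eqref{trace} gives $\ep_1=\ep_2=0$. Thus $K^\perp$ is a totally null plane, which requires $p\ge2$.

It remains to exclude $m=3$ when $p=0$, in which case all $\ep_i=1$. Any two pairs in $\{1,2,3\}$ meet, so it suffices to consider the components $w_{ijil}$ with $i\ne j,l$. For $j\ne l$ such a component is the only term of \eqref{trace}, so it vanishes. For $j=l$, \eqref{trace} says that any two of $w_{1212}$, $w_{1313}$, $w_{2323}$ add up to zero, so these vanish as well. This contradicts $W\ne0$.
\end{proof}

The next theorem is the main step. Combined with Proposition \ref{kernel}, it gives all the upper bounds.

\begin{theorem}\label{point}
We have $d_{aE}\le1+\dim K$ and $d_{ncK}\le\dim K+\dim\La^2K$.
\end{theorem}

\begin{proof}
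The almost Einstein scales with $\si(x)=0$ form a subspace of codimension at most one. By \eqref{intaE}, the map $\si\mapsto\na^a\si(x)$ sends this subspace to $K$. If $\si$ is in the kernel of this map, then $\na_e\na^d\si=-\rho\,\delta_e^d$ at $x$, and the derivative of \eqref{intaE} at $x$ reduces to $\rho\,W_{abce}=0$. Hence $\rho(x)=0$, and $\si=0$ by Proposition \ref{prolong}(a). This proves the first bound.

Now let $k$ be a normal conformal Killing field. Differentiating $W_{ebcd}k^e=0$ gives
\begin{equation}\label{leibniz}
W_{ebcd}\na_ak^e=-k^e\na_aW_{ebcd},
\end{equation}
and likewise in the other three slots. So we can remove all derivatives of $k$ from the Lie derivative in \eqref{intcK}:
\begin{align*}
2\la W_{abcd}
&=k^e\na_eW_{abcd}+W_{ebcd}\na_ak^e+W_{aecd}\na_bk^e+W_{abed}\na_ck^e+W_{abce}\na_dk^e\\
&=k^e\bigl(\na_eW_{abcd}-\na_aW_{ebcd}-\na_bW_{aecd}-\na_cW_{abed}-\na_dW_{abce}\bigr).
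\end{align*}
In a local frame, divide by a component of $W$ which is nonzero at $x$. The result is \eqref{key}: near $x$ we have $\la=\theta_ek^e$ with $\theta$ smooth.

By normality $k(x)\in K$, so the normal fields with $k(x)=0$ form a subspace of codimension at most $\dim K$. For $k$ in this subspace, \eqref{key} gives $\la(x)=0$, so $\na^ak^b(x)$ is skew by \eqref{cK}. It lies in $T_xM\otimes K$ by \eqref{leibniz}, and therefore in $\La^2K$. If it is zero, then differentiating \eqref{key} gives $\na\la(x)=0$, and $k=0$ by Proposition \ref{prolong}(b). Hence the subspace embeds in $\La^2K$, which proves the second bound.
\end{proof}

\begin{remark}
The second bound does not follow just from the number of pointwise independent fields. For the flat metric $2\,dt\,dz+2\,dx\,dy$, the conformal Killing fields $\partial_y$, $\partial_z$, $t\partial_y-x\partial_z$ and $y\partial_y+z\partial_z$ span a plane at every point. Yet they are four linearly independent fields, and $4>2+\binom22$. It is \eqref{key} which excludes dilations such as the last one when $W\ne0$.
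\end{remark}

\section{Realization of the bounds by direct products}\label{examples}

Following \cite[Section 4]{SG}, we extend four-dimensional examples by a flat factor. Only the Ricci-flat, unwarped case of that construction is needed, and one observation handles all signatures.

\begin{proposition}\label{lower}
Let $g$ be Ricci-flat and not flat, with $n\ge4$. Suppose that $u_1,\dots,u_r$ are part of a global coordinate system and that each $du_i$ is parallel. Then $g$ is not locally conformally flat, $d_{aE}\ge r+1$ and $d_{ncK}\ge r+\binom r2$.
\end{proposition}

\begin{proof}
We have $\Rho=0$ and $W=R\ne0$. The functions $1,u_1,\dots,u_r$ solve \eqref{aE} with $\rho=0$. The vector fields
$$
\na u_i\quad(1\le i\le r),\qquad u_i\na u_j-u_j\na u_i\quad(1\le i<j\le r)
$$
are linearly independent over $\R$. Their derivatives are skew, so they are Killing fields. They are normal because the parallel fields $\na u_i$ annihilate $R=W$.
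\end{proof}

\subsection{Examples in dimension 4}\label{four}
Here $r=p$, so we need a non-flat Ricci-flat metric with $p$ parallel coordinate differentials.

\vspace{1ex}

\underline{I.\ Riemannian signature.} Take the Kasner metric \cite{Kasner}
$$
dt^2+\sum_{i=1}^3t^{2\alpha_i}dx_i^2,\qquad t>0,\qquad(\alpha_1,\alpha_2,\alpha_3)=\bigl(\tfrac23,\tfrac23,-\tfrac13\bigr).
$$
The coordinate planes diagonalize its curvature operator. The sectional curvature is $\alpha_i(1-\alpha_i)t^{-2}$ on the $(t,x_i)$-plane and $-\alpha_i\alpha_jt^{-2}$ on the $(x_i,x_j)$-plane. So the metric is not flat, and it is Ricci-flat because $\sum\alpha_i=\sum\alpha_i^2=1$.

\vspace{1ex}

\underline{II.\ Lorentzian signature.} Take \eqref{pp} with $h=dx^2+dy^2$ and $H=x^2-y^2$, the classical vacuum plane wave. By \eqref{ppcurv} it is Ricci-flat and not flat, and $dt$ is parallel.

\vspace{1ex}

\underline{III.\ Split signature.} Take \eqref{pp} with $h=2\,dx\,dy$ and $H=x^2$, as in \cite{KT,SG}. By \eqref{ppcurv} it is Ricci-flat and not flat. Since $\Gamma^x_{tt}=-\frac12\partial_yH=0$, both $dt$ and $dx$ are parallel.

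\subsection{Examples in a general dimension}
Given $(p,q)$ with $n\ge4$, put $s=\min(p,2)$; then $q\ge4-s$. Form the direct product of the example of signature $(s,4-s)$ from Section \ref{four} with flat $\R^{n-4}$ of signature $(p-s,q-4+s)$. The product has signature $(p,q)$, is Ricci-flat and is not flat. The $n-4$ linear coordinates of the flat factor and the $s$ coordinates found above have parallel differentials, and there are $n-4+s=r$ of them. By Proposition \ref{lower}, both upper bounds are attained. This completes the proof of Theorem \ref{main}. \qed

\section{Final comments}

Normality of a conformal Killing field is often defined by requiring its adjoint tractor to be parallel. This is equivalent to the two conditions $W_{abcd}k^d=0$ and $Y_{cab}k^b=0$ together, see \cite{CG}. Theorem \ref{main} holds for that definition too: the upper bounds use only one of the conditions, and the fields in our examples satisfy both.

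Theorem \ref{point} applies at every point where $W\ne0$. So if $n\geq4$ and either bound of Theorem \ref{main} is attained, then $\ker W$ has constant rank $r$ on the whole open set $\{W\ne0\}$. We have not treated the further topics of \cite{SG}, namely the scalar curvatures and Lie algebras of the submaximal examples and the questions about their uniqueness. An analogous submaximal problem, for metrics compatible with a Grassmannian structure, was recently solved by Moy \cite{Moy}.

\begin{thebibliography}{99}

\bibitem{BEG}
T.\ N.\ Bailey, M.\ G.\ Eastwood and A.\ R.\ Gover,
\newblock Thomas's structure bundle for conformal, projective and related structures.
\newblock {\em Rocky Mountain J.\ Math.}, 24(4):1191--1217, 1994.

\bibitem{Brinkmann}
H.\ W.\ Brinkmann,
\newblock Einstein spaces which are mapped conformally on each other.
\newblock {\em Math.\ Ann.}, 94:119--145, 1925.

\bibitem{3dim}
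E.\ Calvi\~no-Louzao, E.\ Garc\'{\i}a-R\'{\i}o, J.\ Seoane-Bascoy and R.\ V\'azquez-Lorenzo,
\newblock Three-dimensional conformally symmetric manifolds.
\newblock {\em Ann.\ Mat.\ Pura Appl.}, 193:1661--1670, 2014.

\bibitem{CG}
A.\ \v{C}ap and A.\ R.\ Gover,
\newblock A holonomy characterisation of Fefferman spaces.
\newblock {\em Ann.\ Global Anal.\ Geom.}, 38:399--412, 2010.

\bibitem{CGH}
A.\ \v{C}ap, A.\ R.\ Gover and M.\ Hammerl,
\newblock Normal BGG solutions and polynomials.
\newblock {\em Int.\ J.\ Math.}, 23(11):1250117, 2012.

\bibitem{EH}
S.\ B.\ Edgar and A.\ H\"oglund,
\newblock Dimensionally dependent tensor identities by double antisymmetrization.
\newblock {\em J.\ Math.\ Phys.}, 43:659--677, 2002.

\bibitem{EKM}
L.\ E.\ Evtushik, V.\ A.\ Kiosak and J.\ Mike\v{s},
\newblock The mobility of Riemannian spaces with respect to conformal mappings onto Einstein spaces.
\newblock {\em Izv.\ Vyssh.\ Uchebn.\ Zaved.\ Mat.}, no.\ 8, 36--41, 2010.

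\bibitem{Geroch}
R.\ Geroch,
\newblock Limits of spacetimes.
\newblock {\em Comm.\ Math.\ Phys.}, 13:180--193, 1969.

\bibitem{GN}
A.\ R.\ Gover and P.\ Nurowski,
\newblock Obstructions to conformally Einstein metrics in $n$ dimensions.
\newblock {\em J.\ Geom.\ Phys.}, 56(3):450--484, 2006.

\bibitem{Kasner}
E.\ Kasner,
\newblock Geometrical theorems on Einstein's cosmological equations.
\newblock {\em Amer.\ J.\ Math.}, 43:217--221, 1921.

\bibitem{KT}
B.\ Kruglikov and D.\ The,
\newblock The gap phenomenon in parabolic geometries.
\newblock {\em J.\ Reine Angew.\ Math.}, 723:153--215, 2017.

\bibitem{KTjet}
B.\ Kruglikov and D.\ The,
\newblock Jet-determination of symmetries of parabolic geometries.
\newblock {\em Math.\ Ann.}, 371:1575--1613, 2018.

\bibitem{Moy}
T.\ Moy,
\newblock Conformally Einstein anti-self-dual spaces and their generalisations.
\newblock arXiv:2608.17847, 2026.

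\bibitem{SG}
J.\ \v{S}ilhan and J.\ Gregorovi\v{c},
\newblock The gap phenomenon for conformally related Einstein metrics.
\newblock {\em Bull.\ Lond.\ Math.\ Soc.}, 56(10):3209--3228, 2024.
\newblock Our references are to the version arXiv:2401.03909 of January 2024.

\end{thebibliography}
\end{document}
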